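\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{Partial Neumann Data and $L^{n/2}$ Potentials\\ by the Method of Images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Busch and Tzou that partial Neumann data determine a potential in $L^{n/2}$, $n\geq 3$. The boundary condition on the complex geometric optics (CGO) solutions is imposed by adding a mirror image across the curved boundary. The resulting error is confined to a thin layer, and one Neumann series removes it together with the potential. Apart from basic facts about Sobolev spaces and the Fourier transform, the only result used without proof is the Stein--Tomas inequality.

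\medskip
\noindent\textbf{Keywords:} Calder\'on problem, partial data, Neumann data, unbounded potentials, method of images
\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\RR^n$, $n\geq 3$, whose boundary is smooth and has outer unit normal $\nu$. Given a potential $q\in L^{n/2}(\Omega)$ and sets $F,B\subset\del\Omega$, one takes the solutions $u\in H^1(\Omega)$ of
\begin{equation}\label{eq:forward}
(\Delta+q)u=0\ \text{ in }\Omega,\qquad \supp\del_\nu u\subset F,
\end{equation}
and records the flux $\del_\nu u$ together with $u|_B$. The inverse problem is to recover $q$ from these records. It is the Schr\"odinger form of Calder\'on's problem \cite{Cal}, with currents applied on $F$ and voltages read on $B$.

Uniqueness from full data goes back to Sylvester and Uhlmann \cite{SU}. Lavine and Nachman extended it to $L^{n/2}$ by means of the estimates of \cite{KRS}; see \cite{DKS}. For partial data in the Dirichlet formulation, bounded potentials were treated with Carleman estimates in \cite{BU,KSU}, and potentials in $L^{n/2}$ with pseudo-differential Green's functions in \cite{CT,Tz}. For smooth coefficients, Dirichlet data on an arbitrary open patch have recently been shown to suffice \cite{OAI,FK}, and \cite{FK} also reports an extension to bounded potentials.

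In the Neumann formulation, the planar case is due to \cite{IUY}. In higher dimensions, Isakov \cite{Isa} used an exact reflection when the inaccessible boundary is flat or spherical, and Chung \cite{Chu} treated general domains and bounded potentials. Busch and Tzou \cite{BT} reached $q\in L^{n/2}$, and theirs is the only proof of that result known to us. Starting from the factorization and symbol calculus of \cite{CT}, they build parametrices and Poisson kernels for small and large frequencies, glue the resulting Green's functions, and solve eikonal and transport equations to infinite order at the boundary.

Our purpose is to prove their theorem without any of these steps. We show that Isakov's reflection, although no longer exact, is accurate enough on every part of the boundary where the exponential weight increases into $\Omega$.

\subsection{Statement of Results}

Functions are complex valued and pairings are bilinear. We take $\Delta=-\sum_j\del_j^2$; the other convention amounts to replacing $q$ by $-q$. Put $p=\frac{2n}{n-2}$ and $p'=\frac{2n}{n+2}$. Since $H^1(\Omega)\subset L^p(\Omega)$, the symmetric form
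\[
a_q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+quv)\dd y
\]
is bounded on $H^1(\Omega)$. If $u\in H^1(\Omega)$ solves $(\Delta+q)u=0$, then $\Delta u\in L^{p'}(\Omega)$, and $\del_\nu u\in H^{-1/2}(\del\Omega)$ is given by
\begin{equation}\label{eq:flux}
\langle\del_\nu u,v|_{\del\Omega}\rangle=a_q(u,v),\qquad v\in H^1(\Omega).
\end{equation}
The partial Cauchy data set of \cite{BT} is therefore
\[
C_q^{B,F}=\{(u|_B,\del_\nu u)\colon u\in H^1(\Omega)\text{ satisfies \eqref{eq:forward}}\}.
\]

\begin{theorem}\label{thm:main}
Let $\omega\in\RR^n$ be a unit vector, and let $F$ and $B$ be neighbourhoods in $\del\Omega$ of $\{\nu\cdot\omega\geq0\}$ and $\{\nu\cdot\omega\leq0\}$, respectively. Any two potentials $q_\pm\in L^{n/2}(\Omega)$ with $C_{q_+}^{B,F}=C_{q_-}^{B,F}$ are equal.
\end{theorem}

This is the main theorem of \cite{BT}. The assumption made there that the complements of $F$ and $B$ consist of separated graphs will not be needed.

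The theorem rests on CGO solutions with no flux through a compact set $\Xi\subset\del\Omega$. Let $H^1_\Xi$ be the space of $v\in H^1(\Omega)$ whose trace vanishes almost everywhere on $\del\Omega\setminus\Xi$.

\begin{proposition}\label{prop:cgo}
Let $q\in L^{n/2}(\Omega)$, let $\theta$ be a unit vector, and let $\Xi\subset\{y\in\del\Omega\colon\nu(y)\cdot\theta<0\}$ be compact. For all sufficiently large $\tau$ and every unit vector $\eta\perp\theta$ there is
\[
u=e^{\tau(\theta+i\eta)\cdot y}(1+r)\in H^1(\Omega)\qquad\text{with}\qquad a_q(u,v)=0\quad\text{for all }v\in H^1_\Xi,
\]
and $\norm{r}_{L^p(\Omega)}\to0$ as $\tau\to\infty$, uniformly in $\eta$. In particular, $(\Delta+q)u=0$ in $\Omega$ and $\del_\nu u=0$ in the relative interior of $\Xi$.
\end{proposition}

The idea is to add to a function defined near $\overline\Omega$ its whole mirror image across $\Xi$, remainder term included. At distance $d$ from the boundary, the reflection is an isometry up to $O(d)$, while the exponential weight damps the image by a factor $e^{-c\tau d}$. The error thus lives in a layer of width $1/\tau$. This layer is transversal to $\theta$, and in that direction the conjugated Laplacian controls enough regularity to prevent concentration in it.

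Several ingredients are borrowed. Besides the exact reflection of \cite{Isa}, a reflected WKB wave for the leading term appears in \cite{KSU,Chu,BT}. Our function space is that of Haberman and Tataru \cite{HT}, combined with H\"ahner's half-integer frequencies \cite{Hah}. Its $L^p$ embedding is proved as in Haberman \cite[\S3]{Hab}, who follows \cite{KRS}. The splitting of $q$ is the usual one \cite{DKS}, and the passage from CGO solutions to uniqueness follows \cite{BU,CT,BT}. What we add is the reflection identity of Proposition~\ref{prop:images} and the observation that its error is small in this space.

Section~\ref{sec:setup} introduces the reflection and the function space, and Section~\ref{sec:parametrix} contains the reflection identity. Proposition~\ref{prop:cgo} is proved in Section~\ref{sec:cgo} and Theorem~\ref{thm:main} in Section~\ref{sec:uniq}. The appendix, which these proofs do not use, recovers the Green's function estimates of \cite{BT}.

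\section{Setup}\label{sec:setup}

Fix $\theta$ and $\Xi$ as in Proposition~\ref{prop:cgo}. After a rotation and a dilation, which rescales $q$ and $\tau$, we may assume that $\theta=e_n$ and
\[
\overline\Omega\subset M:=\RR^{n-1}\times(-\pi,\pi).
\]
We write $y=(y',y_n)$, take $\tau\geq2$, and abbreviate
\[
Df=\abs{\nabla f}+\tau\abs{f}.
\]
The norm of $L^s(M)$ is denoted by $\norm{\cdot}_s$. Constants in $\lesssim$ and $\simeq$ are independent of $\tau$, of $\eta$, and of the functions being estimated.

\subsection{Reflection Across the Boundary}

Let $d$ be the signed distance to $\del\Omega$, positive in $\Omega$. For small $\varepsilon>0$ the collar $\{\abs d<2\varepsilon\}$ lies in $M$ and has normal coordinates $y=z-d\,\nu(z)$, $z\in\del\Omega$, in which $\nabla d(y)=-\nu(z)$. The map
\[
\rho(y)=y-2d(y)\nabla d(y)
\]
keeps $z$ and reverses the sign of $d$. It is thus a smooth involution of the collar that fixes $\del\Omega$ pointwise. We write $\tilde f=f\circ\rho$.

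On $\Xi$ we have $\del_nd=-\nu_n>0$. Hence for some $c>0$ the bounded open set
\[
V=\{\abs d<\varepsilon,\ \del_nd>2c\}
\]
contains $\Xi$, and $\rho(V)=V$. Fix $\chi\in C_c^\infty(V;[0,1])$ with $\chi=1$ on $\Xi$, and introduce the weight
\[
w=1_V\,e^{-c\tau\abs d},\qquad\text{so that}\qquad\tilde w=w.
\]
We need two properties of $w$:
\begin{gather}
e^{\tau(\rho_n(y)-y_n)}\leq w(y)^4\qquad\text{for }y\in V\cap\Omega,\label{eq:damping}\\
\sup_{y'}\int w(y',y_n)^2\dd y_n\lesssim\tau^{-1},\qquad\text{and hence}\qquad\norm w_p^p\leq\norm w_2^2\lesssim\tau^{-1}.\label{eq:thin}
\end{gather}
The first holds because $\rho_n-y_n=-2d\,\del_nd\leq-4cd$ on $V\cap\Omega$. For the second, cover $\overline V$ by finitely many balls in the collar on which $\del_nd>c$. A vertical line meets each ball in an interval, and the substitution $t=d(y',y_n)$ bounds the integral over that interval by $c^{-1}\int_\RR e^{-2c\tau\abs t}\dd t=c^{-2}\tau^{-1}$.

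\subsection{The Function Space}

Give $\Lambda=\RR^{n-1}\times(\mathbb Z+\frac12)$ the product of Lebesgue and counting measure. The transform $\hat f(\xi)=(2\pi)^{-n/2}\int_Me^{-iy\cdot\xi}f(y)\dd y$ is unitary from $L^2(M)$ onto $L^2(\Lambda)$. Let
\[
X=\{f\in L^2(M)\colon\abs\xi\hat f\in L^2(\Lambda)\}.
\]
These are the $f\in H^1(M)$ with $f(y',\pi)=-f(y',-\pi)$, and they satisfy $\widehat{\nabla f}=i\xi\hat f$. In particular, $X$ contains every $H^1$ function with compact support in $M$.

The conjugated Laplacian is represented on $X$ by the form
\begin{equation}\label{eq:P}
P(f,g):=\int_M\nabla(e^{\tau y_n}f)\cdot\nabla(e^{-\tau y_n}g)\dd y=\int_\Lambda m(\xi)\hat f(\xi)\hat g(-\xi)\dd\xi,
\end{equation}
where
\[
m(\xi)=\abs\xi^2-\tau^2-2i\tau\xi_n=(\abs{\xi'}-\tau-i\xi_n)(\abs{\xi'}+\tau+i\xi_n).
\]
The first integral in \eqref{eq:P} also defines $P(f,g)$ when $f\in H^1_{\mathrm{loc}}(M)$ and $g\in X$ has compact support in $M$. The factorization of $m$ shows that
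\begin{equation}\label{eq:symbol}
\abs m\simeq(\tau+\abs\xi)\,\sigma,\qquad\text{where}\quad\sigma(\xi):=\big((\abs{\xi'}-\tau)^2+\xi_n^2\big)^{1/2}\geq\abs{\xi_n}\geq\tfrac12.
\end{equation}
Note also that $\abs\xi\leq\tau+\sigma$. We make $X$ a Hilbert space with the norm
\[
\norm f_X^2=\int_\Lambda\abs m\,\abs{\hat f}^2\dd\xi.
\]
Since $\abs m$ is even, \eqref{eq:P} shows that
\begin{equation}\label{eq:iso}
f\mapsto P(f,\cdot)\quad\text{is an isometry of $X$ onto its dual $X^*$.}
\end{equation}

We shall use the Stein--Tomas inequality \cite{Tom}, \cite[Ch.~IX]{Ste} in $\RR^{n-1}$, $n\geq3$, where its endpoint exponent is exactly $p$. It states that for $t>0$
\begin{equation}\label{eq:ST}
\Big\lVert\int_{\abs{\xi'}=t}e^{iy'\cdot\xi'}\varphi(\xi')\dd S(\xi')\Big\rVert_{L^p(\RR^{n-1})}\leq C_n\,t^{1/p}\norm\varphi_{L^2(\{\abs{\xi'}=t\})}.
\end{equation}
The classical case is $t=1$. The power $\frac{n-2}2-\frac{n-1}p=\frac1p$ comes from scaling.

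\begin{lemma}\label{lem:X}
Every $f\in X$ satisfies
\[
\norm f_2\lesssim\tau^{-1/2}\norm f_X,\qquad\norm{wDf}_2\lesssim(\log\tau)\norm f_X,\qquad\norm f_p\lesssim\norm f_X.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\abs m\gtrsim\tau$. For the other two, write $f=f_\infty+\sum_\lambda f_\lambda$, where
\[
\hat f_\infty=1_{\{\sigma\geq\tau/2\}}\hat f,\qquad\hat f_\lambda=1_{\{\lambda/2\leq\sigma<\lambda\}}\hat f,
\]
and $\lambda$ runs over the $O(\log\tau)$ numbers $\tau/2,\tau/4,\dots$ that exceed $\frac12$.

Where $\sigma\geq\tau/2$ we have $\tau+\abs\xi\leq5\sigma$, so that $\abs m\gtrsim(\tau+\abs\xi)^2$. By the Sobolev inequality on $M$,
\[
\norm{wDf_\infty}_2+\norm{f_\infty}_p\lesssim\norm{Df_\infty}_2\lesssim\norm f_X.
\]

For the remaining pieces, \eqref{eq:symbol} and $\abs\xi\leq2\tau$ give
\begin{equation}\label{eq:piece}
\norm{f_\lambda}_2\lesssim(\tau\lambda)^{-1/2}\norm f_X,\qquad\norm{Df_\lambda}_2\lesssim(\tau/\lambda)^{1/2}\norm f_X.
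\end{equation}
Moreover, $f_\lambda=\sum_ke^{iky_n}f_{\lambda,k}(y')$, where $k$ runs over the $O(\lambda)$ elements of $\mathbb Z+\frac12$ with $\abs k<\lambda$. Cauchy--Schwarz in $k$ gives the case $s=\infty$ of
\begin{equation}\label{eq:bernstein}
\norm{f_\lambda(y',\cdot)}_{L^s(-\pi,\pi)}\lesssim\lambda^{1/2-1/s}\norm{f_\lambda(y',\cdot)}_{L^2(-\pi,\pi)},\qquad2\leq s\leq\infty,
\end{equation}
and H\"older's inequality gives the other cases. The same bound holds for $\nabla f_\lambda$. Taking $s=\infty$ and using \eqref{eq:thin} and \eqref{eq:piece}, we get
\[
\norm{wDf_\lambda}_2\lesssim\tau^{-1/2}\lambda^{1/2}\norm{Df_\lambda}_2\lesssim\norm f_X.
\]
Summing over $\lambda$ proves the second bound.

The Fourier transform of $f_{\lambda,k}$ is supported in $\tau-\lambda\leq\abs{\xi'}\leq\tau+\lambda$. Fourier inversion in polar coordinates, \eqref{eq:ST} and Cauchy--Schwarz yield
\[
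\norm{f_{\lambda,k}}_{L^p(\RR^{n-1})}\lesssim\int_{\tau-\lambda}^{\tau+\lambda}t^{1/p}\norm{\hat f_\lambda(\cdot,k)}_{L^2(\{\abs{\xi'}=t\})}\dd t\lesssim\tau^{1/p}\lambda^{1/2}\norm{f_{\lambda,k}}_{L^2(\RR^{n-1})}.
\]
Since $\frac12-\frac1p=\frac1n$, it follows from \eqref{eq:bernstein} with $s=p$, Minkowski's inequality and \eqref{eq:piece} that
\[
\norm{f_\lambda}_p\lesssim\lambda^{1/n}\Big(\sum_k\norm{f_{\lambda,k}}_{L^p(\RR^{n-1})}^2\Big)^{1/2}\lesssim\lambda^{1/n}\tau^{1/p}\lambda^{1/2}\norm{f_\lambda}_2\lesssim(\lambda/\tau)^{1/n}\norm f_X.
\]
The sum over $\lambda$ is geometric, which proves the third bound.
\end{proof}

\section{Parametrix}\label{sec:parametrix}

For $f\in H^1_{\mathrm{loc}}(M)$ we add to $U=e^{\tau y_n}f$ its image. That is, we define $Tf\in H^1(\Omega)$ by
\[
e^{\tau y_n}Tf=U+\chi\tilde U\quad\text{in }\Omega.
\]
Here and below, terms containing $\chi$ or $w$ are zero outside $V$. By \eqref{eq:damping},
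\begin{equation}\label{eq:T}
Tf=f+\chi e^{\tau(\rho_n-y_n)}\tilde f,\qquad\abs{Tf-f}\leq w\abs{\tilde f},\qquad\norm{Tf}_{L^p(\Omega)}\lesssim\norm f_p.
\end{equation}

Test functions are reflected in the opposite direction. For $v\in H^1_\Xi$ set
\[
Ev=v\ \text{ in }\Omega,\qquad Ev=(\chi v)\circ\rho\ \text{ in }M\setminus\overline\Omega.
\]
The traces from the two sides agree, because $\chi=1$ on $\Xi$ and $v=0$ on $\del\Omega\setminus\Xi$. Thus $Ev$ is an $H^1$ function with compact support in $M$.

The next proposition says that $T$ turns the inverse in \eqref{eq:iso} into a parametrix for the problem with a Neumann condition on $\Xi$.

\begin{proposition}\label{prop:images}
There is a bilinear form $R$ on $H^1_{\mathrm{loc}}(M)$ with
\begin{equation}\label{eq:Rbound}
\abs{R(f,g)}\lesssim\tau^{-1}\norm{wDf}_2\norm{wDg}_2
\end{equation}
such that, for all $f\in H^1_{\mathrm{loc}}(M)$ and $v\in H^1_\Xi$,
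\begin{equation}\label{eq:identity}
a_0(e^{\tau y_n}Tf,v)=P(f,g)+R(f,g),\qquad\text{where }g=e^{\tau y_n}Ev\in X.
\end{equation}
\end{proposition}

\begin{proof}
The Jacobian matrix of $\rho$ is $J=(I-2\nabla d\,\nabla d^{\mathsf T})-2d\,\nabla^2d$, and the matrix in parentheses is orthogonal. Therefore
\[
A:=\abs{\det J}\,(J^{\mathsf T}J)^{-1}=I+O(\abs d)\quad\text{on }V.
\]
For $f,g\in H^1_{\mathrm{loc}}(M)$ put $U=e^{\tau y_n}f$ and $v=e^{-\tau y_n}g|_\Omega$, and define
\[
R(f,g)=\int_{V\cap\Omega}\big(\nabla(\chi\tilde U)\cdot\nabla v-A\nabla\tilde U\cdot\nabla(\chi v)\big)\dd y.
\]

Suppose that $v\in H^1_\Xi$ and $g=e^{\tau y_n}Ev$. Changing variables by $\rho$ in the part of the integral that lies outside $\Omega$, we find
\[
P(f,g)=\int_M\nabla U\cdot\nabla Ev\dd y=\int_\Omega\nabla U\cdot\nabla v\dd y+\int_{V\cap\Omega}A\nabla\tilde U\cdot\nabla(\chi v)\dd y.
\]
Adding $R(f,g)$ gives $\int_\Omega\nabla(U+\chi\tilde U)\cdot\nabla v\dd y$, which is \eqref{eq:identity}.

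For general $f$ and $g$, the integrand of $R$ equals
\[
\chi(I-A)\nabla\tilde U\cdot\nabla v+\tilde U\,\nabla\chi\cdot\nabla v-v\,A\nabla\tilde U\cdot\nabla\chi,
\]
so its modulus is $\lesssim(d+\tau^{-1})\,D\tilde U\,Dv$. The chain rule gives $D\tilde U\lesssim e^{\tau\rho_n}(Df)\circ\rho$ and $Dv\lesssim e^{-\tau y_n}Dg$. Using \eqref{eq:damping}, and then $d\,w^2\lesssim\tau^{-1}$ and $\tilde w=w$, we bound the integrand by a constant times
\[
(d+\tau^{-1})\,w^4\,\big((Df)\circ\rho\big)\,Dg\lesssim\tau^{-1}\big((wDf)\circ\rho\big)\,wDg.
\]
Now \eqref{eq:Rbound} follows from Cauchy--Schwarz and a change of variables by $\rho$.
\end{proof}

\section{CGO Solutions}\label{sec:cgo}

\begin{proof}[Proof of Proposition~\ref{prop:cgo}]
We treat the reflection error and the potential as a single perturbation,
\[
b(f,g)=R(f,g)+\int_\Omega q\,(Tf)\,g\dd y,\qquad f\in H^1_{\mathrm{loc}}(M),\ g\in X.
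\]
Let $\kappa=\norm{q1_{\{\abs q>\tau^{1/4}\}}}_{L^{n/2}(\Omega)}+\tau^{-1/4}$, which tends to $0$ as $\tau\to\infty$. Splitting $q$ at height $\tau^{1/4}$, we obtain from H\"older's inequality and Lemma~\ref{lem:X} that
\[
\norm{qg}_{L^{p'}(\Omega)}\lesssim\kappa\norm g_p+\tau^{1/4}\norm g_2\lesssim\kappa\norm g_X.
\]
Together with \eqref{eq:Rbound} and Lemma~\ref{lem:X}, this gives
\begin{equation}\label{eq:b}
\norm{b(f,\cdot)}_{X^*}\lesssim\tau^{-1}(\log\tau)\norm{wDf}_2+\kappa\norm{Tf}_{L^p(\Omega)}.
\end{equation}

We apply \eqref{eq:b} twice. For $f\in X$, Lemma~\ref{lem:X} and \eqref{eq:T} show that
\[
\norm{b(f,\cdot)}_{X^*}\lesssim(\tau^{-1}\log^2\tau+\kappa)\norm f_X\lesssim\kappa\norm f_X.
\]
For the plane wave $f_0=e^{i\tau\eta\cdot y}$ we have $Df_0=2\tau$ and $\abs{Tf_0}\leq2$, so \eqref{eq:thin} shows that
\[
\norm{b(f_0,\cdot)}_{X^*}\lesssim\tau^{-1/2}\log\tau+\kappa\lesssim\kappa.
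\]
By \eqref{eq:iso} and a Neumann series, for large $\tau$ there is therefore an $f\in X$ with
\begin{equation}\label{eq:solve}
P(f,g)+b(f,g)=-b(f_0,g)\quad\text{for all }g\in X,\qquad\norm f_X\lesssim\kappa.
\end{equation}

Set $u=e^{\tau y_n}T(f_0+f)\in H^1(\Omega)$. Let $v\in H^1_\Xi$ and $g=e^{\tau y_n}Ev$. Since $e^{\tau y_n}f_0$ is harmonic and $g$ has compact support in $M$, we have $P(f_0,g)=0$. Hence \eqref{eq:identity} and \eqref{eq:solve} give
\[
a_q(u,v)=P(f_0+f,g)+b(f_0+f,g)=0.
\]
Finally, $u=e^{\tau(e_n+i\eta)\cdot y}(1+r)$ with $r=(Tf_0-f_0+Tf)/f_0$. By \eqref{eq:T}, \eqref{eq:thin} and Lemma~\ref{lem:X},
\[
\norm r_{L^p(\Omega)}\lesssim\norm w_p+\norm f_p\lesssim\tau^{-1/p}+\kappa.
\]
The right-hand side tends to $0$ and does not depend on $\eta$.
\end{proof}

\begin{remark}
Only $C^2$ regularity of $\del\Omega$ was used. If $\chi$ is replaced by $-\chi$ and $H^1_\Xi$ by $H^1_0(\Omega)$, the same proof produces CGO solutions that vanish on $\Xi$, as required for the Dirichlet problem of \cite{CT}.
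\end{remark}

\section{Uniqueness of the Potential}\label{sec:uniq}

We return to the original coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness there is $\delta>0$ such that $\nu\cdot\omega<-\delta$ on $\del\Omega\setminus F$ and $\nu\cdot\omega>\delta$ on $\del\Omega\setminus B$. Put
\[
\Xi_\pm=\{y\in\del\Omega\colon\pm\nu(y)\cdot\omega\leq-\delta\}.
\]
Let $\theta$ be a unit vector with $\abs{\theta-\omega}<\delta$, so that $\nu\cdot(\pm\theta)<0$ on $\Xi_\pm$, and let $\xi\perp\theta$. As $n\geq3$, there is a unit vector $\eta$ orthogonal to both $\theta$ and $\xi$. For $\tau>\abs\xi$, the vectors
\[
\eta_\pm=\xi/\tau\pm(1-\abs\xi^2/\tau^2)^{1/2}\,\eta
\]
have length one and are orthogonal to $\theta$. For large $\tau$, Proposition~\ref{prop:cgo} provides
\[
u_\pm=e^{\tau(\pm\theta+i\eta_\pm)\cdot y}(1+r_\pm),\qquad a_{q_\pm}(u_\pm,\cdot)=0\ \text{ on }H^1_{\Xi_\pm},\qquad\norm{r_\pm}_{L^p(\Omega)}\to0.
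\]

The flux $\del_\nu u_+$ vanishes on the open set $\{\nu\cdot\omega<-\delta\}$, so it is supported in $F$. By hypothesis there is a solution $u_0\in H^1(\Omega)$ of $(\Delta+q_-)u_0=0$ with $\del_\nu u_0=\del_\nu u_+$ on $\del\Omega$ and $u_0=u_+$ on $B$. The first of these equalities and \eqref{eq:flux} give $a_{q_-}(u_0,u_-)=a_{q_+}(u_+,u_-)$. The second gives $u_0-u_+\in H^1_{\Xi_-}$. Consequently
\begin{align*}
0=a_{q_-}(u_0-u_+,u_-)&=a_{q_+}(u_+,u_-)-a_{q_-}(u_+,u_-)\\
&=\int_\Omega(q_+-q_-)\,e^{2i\xi\cdot y}(1+r_+)(1+r_-)\dd y.
\end{align*}
As $\tau\to\infty$, the product $(1+r_+)(1+r_-)$ tends to $1$ in $L^{p/2}(\Omega)$, the dual of $L^{n/2}(\Omega)$. Thus
\begin{equation}\label{eq:fourier}
\int_\Omega(q_+-q_-)\,e^{2i\xi\cdot y}\dd y=0.
\end{equation}

If $\xi\neq0$ and $\abs{\xi\cdot\omega}/\abs\xi$ is small enough, we may take for $\theta$ the normalized projection of $\omega$ onto $\xi^\perp$. So \eqref{eq:fourier} holds on a nonempty open set of $\xi$. Its left-hand side is real analytic in $\xi$ because $\Omega$ is bounded. It therefore vanishes identically, and $q_+=q_-$.
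\end{proof}

\appendix
\section{Appendix: Green's Function}

We keep the notation of Sections~\ref{sec:setup} and~\ref{sec:parametrix}. With $h=1/\tau$, and with the interior and boundary data multiplied by $h^{-2}$ and $-h^{-1}$, the bounds below give those of the Green's function in \cite{BT}.

\begin{proposition}
For large $\tau$ there is a linear map $G\colon L^{p'}(\Omega)\times L^2(\Xi)\to H^1(\Omega)$ such that $G=G(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:green}
a_0(e^{\tau y_n}G,v)=\int_\Omega e^{\tau y_n}\alpha v\dd y+\int_\Xi e^{\tau y_n}\beta v\dd S\qquad\text{for all }v\in H^1_\Xi,
\end{equation}
and
\begin{align}
\norm G_{L^p(\Omega)}+\tau^{-1/2}\norm{DG}_{L^2(\Omega)}&\lesssim\norm\alpha_{L^{p'}(\Omega)}+\norm\beta_{L^2(\Xi)},\label{eq:G1}\\
\norm{DG}_{L^2(\Omega)}&\lesssim\norm\alpha_{L^2(\Omega)}+\norm\beta_{L^2(\Xi)}.\label{eq:G2}
\end{align}
\end{proposition}

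\begin{proof}
For $g\in X$, antiperiodicity gives $\sup_{y_n}\abs{g(y',y_n)}\leq\int_{-\pi}^\pi\abs{\del_ng(y',t)}\dd t$. The set $\Xi$ is covered by finitely many graphs over $y'$ of bounded slope. With \eqref{eq:symbol} this yields
\begin{equation}\label{eq:trace}
\norm g_2+\norm g_{L^2(\Xi)}\lesssim\norm{\del_ng}_2\lesssim\norm g_X.
\end{equation}
By \eqref{eq:trace} and Lemma~\ref{lem:X}, the functional $\ell(g)=\int_\Omega\alpha g\dd y+\int_\Xi\beta g\dd S$ satisfies $\norm\ell_{X^*}\lesssim\norm\alpha_{L^{p'}}+\norm\beta_{L^2}$. The form $R$ has norm $O(\tau^{-1}\log^2\tau)$ on $X$. Hence there is a unique $f\in X$ with $P(f,\cdot)+R(f,\cdot)=\ell$, and $\norm f_X\lesssim\norm\ell_{X^*}$. Put $G=Tf$. Then \eqref{eq:green} follows from \eqref{eq:identity}.

From \eqref{eq:T} and \eqref{eq:damping} we have $\norm{DG}_{L^2(\Omega)}\lesssim\norm{Df}_2$. Since $\tau+\abs\xi\lesssim\tau\sigma$, we also have $\norm{Dg}_2\lesssim\tau^{1/2}\norm g_X$ for all $g\in X$. Together with \eqref{eq:T} and Lemma~\ref{lem:X}, this proves \eqref{eq:G1}.

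Let $K$ be the right-hand side of \eqref{eq:G2}, and let $f_1\in X$ solve $P(f_1,\cdot)=\ell$. By \eqref{eq:trace}, $\abs{\ell(g)}\lesssim K\norm{\xi_n\hat g}_{L^2(\Lambda)}$, so duality in \eqref{eq:P} gives $\norm{m\hat f_1/\xi_n}_{L^2(\Lambda)}\lesssim K$. As $\abs{m/\xi_n}\gtrsim\tau+\abs\xi$, we get $\norm{Df_1}_2\lesssim K$. Lastly,
\[
\norm{D(f-f_1)}_2\lesssim\tau^{1/2}\norm{R(f,\cdot)}_{X^*}\lesssim\tau^{-1/2}(\log^2\tau)K\lesssim K,
\]
which completes the proof of \eqref{eq:G2}.
\end{proof}

\end{document}
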